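\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[]{The loss of regularity in Schwarz's theorem for ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Schwarz's theorem on invariant functions in strongly regular Denjoy-Carleman classes $\cC_M$, for every representation of a compact Lie group. An invariant function of class $\cC_M$ is a function of class $\cC_{M^\sigma}$ of the basic invariant polynomials, where $\sigma$ is a rational {\L}ojasiewicz exponent of the complexified orbit map. For every representation and every such $M$, no smaller exponent works. We have $\gamma\leq\sigma\leq\beta$, where $\beta$ is the degree needed to generate the invariants and $\gamma$ is the degree needed to define the null cone. Equivariant maps obey the same estimate. This extends theorems of Bronshtein and of Rainer on finite groups and polar representations, and determines the best exponent in those cases too.
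\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a compact Lie group acting orthogonally on $\R^n$, and let $\rho=(\rho_1,\ldots,\rho_p)$ be a system of homogeneous generators of the algebra of invariant polynomials. A theorem of Schwarz \cite{S1}, which extends results of Whitney \cite{W} on even functions and of Glaeser \cite{G} on symmetric functions, says that every invariant $\cC^\infty$ function $f$ on $\R^n$ has a factorization
\begin{equation*}
f(x)=F(\rho_1(x),\ldots,\rho_p(x))
\end{equation*}
with $F$ of class $\cC^\infty$ on $\R^p$. The corresponding statement for real-analytic germs is true as well \cite{L2}.

In the Denjoy-Carleman classes $\cC_M$, which lie between these two settings, $F$ is in general less regular than $f$. This is already visible on the Taylor series of an even function of one variable. Two questions arise. If $f$ is of class $\cC_M$, can $F$ be chosen of class $\cC_{M^s}$ for some $s$, where $M^s=((M_j)^s)_{j\geq0}$? If so, what is the least such $s$? For the Gevrey classes $\mathcal{G}^{1+\alpha}$, given by $M_j=(j!)^\alpha$, one is asking when $f\in\mathcal{G}^{1+\alpha}$ allows $F\in\mathcal{G}^{1+s\alpha}$.

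Bronshtein \cite{Bro} answered both questions for the symmetric group on $n$ letters, where the exponent is $n$. Starting from this case, Rainer \cite{Ra} proved a factorization theorem for finite groups, with the order of the group as exponent. He also treated polar representations, whose invariants are those of a finite group acting on a section. The general composition theorems of \cite{BBC, CC2} concern generically submersive maps, and $\rho$ is such a map only when the $\rho_i$ are algebraically independent. For an arbitrary compact group, there is no section, and the image of $\rho$ lies in a singular variety of positive codimension. To our knowledge, the first question has remained open in this generality, even for Gevrey classes, and the second one has remained open even for finite groups.

In this article we answer both questions for all representations and all strongly regular sequences $M$. The factorization holds with $F\in\cC_{M^s}$ if and only if $s\geq\sigma$, where $\sigma$ is a rational number which depends only on the representation (Theorem \ref{main}). This number has the following meaning: when a point moves in the complex variety $\rho(\C^n)$ by at most $\delta$, starting from the image of a real vector, its fiber stays at distance $O(\delta^{1/\sigma})$ from $\R^n$. We show that $\gamma\leq\sigma\leq\beta$, where $\beta$ is the largest degree in a minimal system of generators, and $\gamma$ is the least degree which suffices to cut out the null cone. For instance, the circle acting on $\C^2$ with coprime positive weights $a,b$ has $\sigma=a+b$. The group $SO(k)$, $k\geq 2$, acting on any number of vectors has $\sigma=2$. The alternating group on $n\geq3$ letters has $\sigma=n$, to be compared with its order $n!/2$.

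The guiding idea comes from Thilliez's work on Weierstrass division \cite{Th}. There, a {\L}ojasiewicz inequality measures how far the coefficients of a polynomial can move into the complex domain before its roots move by a given amount. The Cauchy formula then bounds derivatives of order $l$ by a power $\sigma l+\nu$ of the inverse of that amount, and this is absorbed by the flatness of an almost holomorphic extension. We apply this idea with invariants in place of coefficients and fibers of $\rho$ in place of roots. Almost holomorphic extensions are replaced by series of polynomials, which can be averaged over $G$, and the local pieces are assembled in the manner of Paw{\l}ucki and Ple\'sniak \cite{PP}. Two further steps are needed: an extension with bounds from the singular variety $\rho(\C^n)$, and a proof of optimality valid for every representation.

Section \ref{classes} contains the material on Denjoy-Carleman classes. In Section \ref{geometry} we define $\sigma$, bound it, and compute it in examples. Section \ref{holo} provides local holomorphic factorizations. The factorization theorem and its converse are proved and discussed in Section \ref{fact}.

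\section{Denjoy-Carleman classes and expansions}\label{classes}

\subsection{Notation}
The lengths of multi-indices $J$ and $L$ are written $j$ and $l$, and $D^J$ is the usual partial derivative. Functions are complex-valued; for real data, one takes real parts at the end. We write $|\cdot|$ for the hermitian norm, and $z\cdot w=\sum z_iw_i$. The closed unit ball of $\R^n$ is $B$. In a complex space, $D(a,r)$ is the open ball with center $a$ and radius $r$. For $0<\eps\leq1$, we put
\begin{equation*}
T_\eps=\{z\in\C^n : |\Re z|\leq2,\ |\Im z|\leq\eps\},\qquad \|f\|_\eps=\sup_{T_\eps}|f|.
\end{equation*}
The letters $C$ and $c$ stand for positive constants which may change from line to line.

\subsection{Weight sequences}
A \emph{weight sequence} is a sequence $M=(M_j)_{j\geq0}$ with $M_0=1$ whose quotients $\mu_j=M_{j+1}/M_j$ satisfy $1\leq\mu_0\leq\mu_1\leq\cdots$. We then have $M_jM_k\leq M_{j+k}$, and $(M_j)^{1/j}$ is nondecreasing and at most $\mu_{j-1}$. The sequence is \emph{strongly regular} if, for some $A>1$ and all $j,k$,
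\begin{equation}\label{mg}
M_{j+k}\leq A^{j+k}M_jM_k,
\end{equation}
\begin{equation}\label{snq}
\sum_{i\geq k}\frac{1}{(i+1)\mu_i}\leq\frac{A}{\mu_k}.
\end{equation}
The Gevrey sequences $(j!)^\alpha$, $\alpha>0$, are examples. Let $M$ be strongly regular and let $s\geq1$. It is immediate that $M^s$ is strongly regular and that
\begin{equation}\label{der}
M_{j+1}\leq C^{j+1}M_j.
\end{equation}
By \eqref{mg}, we have $(M_{2j})^{1/2j}\leq A(M_j)^{1/j}$. Iterating this inequality gives
\begin{equation}\label{power}
M_{\lfloor sj\rfloor}\leq C^{j+1}(M_j)^s.
\end{equation}
We also have $\mu_j^j\leq M_{2j}/M_j\leq A^{2j}M_j$, hence $\mu_{2j}\leq A^3\mu_{j-1}$ for $j\geq1$. Let $k_M(t)$ be the number of indices $i\geq0$ such that $\mu_i\leq t$. It is finite by \eqref{snq}, and the last inequality shows that
\begin{equation}\label{count}
k_M(A^3t)\geq2k_M(t).
\end{equation}

\subsection{Expansions and partitions of unity}
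Given a weight sequence $M$, a smooth function $f$ on $\R^n$ is \emph{of class $\cC_M$} if each compact set admits a constant $C$ such that $|D^Jf|\leq C^{j+1}j!M_j$ on that set for all $J$. This class is stable under products and under composition with real-analytic maps. We refer to \cite{Th2} for these facts.

\begin{lem}\label{expand}
Let $f$ be of class $\cC_M$ on $\R^n$. There are polynomials $f_m$ such that $f=\sum_{m\geq0}f_m$ on $B$ and
\begin{equation}\label{expest}
\|f_m\|_\eps\leq C^{k+1}k!M_k\,m^{n-k}e^{nm\eps}
\end{equation}
for all $m\geq1$, $k\geq0$ and $0<\eps\leq1$. If $f$ is invariant under $G$, or is an equivariant map into an orthogonal $G$-module, the $f_m$ can be chosen with the same property.
\end{lem}
\begin{proof}
The function $f(4\cos\theta_1,\ldots,4\cos\theta_n)$ is periodic, even in each variable, and of class $\cC_M$. Write it as $\sum_\alpha c_\alpha\prod_i\cos(\alpha_i\theta_i)$. If $\max_i\alpha_i=m\geq 1$, integration by parts gives $|c_\alpha|\leq C^{k+1}k!M_km^{-k}$. Denoting the Chebyshev polynomials by $\mathsf{T}_k$, put
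\begin{equation*}
f_m(x)=\sum_{\max_i\alpha_i=m}c_\alpha\prod_{i=1}^n\mathsf{T}_{\alpha_i}(x_i/4).
\end{equation*}
If $w=\cos(a+ib)$ and $|\Re w|\leq1/2$, then $|\cos a|\leq1/2$, so that $|\Im w|=|\sin a\sinh b|\geq|b|/2$. Hence $|\mathsf{T}_k(w)|\leq e^{2k|\Im w|}$, and \eqref{expest} follows. Since $B$ and $T_\eps$ are stable under $G$, the last assertion is obtained by averaging.
\end{proof}

The next lemma is a form of the cut-off construction of Bruna \cite{Bru}.

\begin{lem}\label{cutoff}
Let $N$ be a weight sequence satisfying \eqref{snq}, with quotients $\lambda_j=N_{j+1}/N_j$. Let $j\geq1$, $\lambda_{j-1}\leq t\leq\lambda_j$ and $r>0$. There is a smooth function $\chi$ on $\R^p$, supported in $[-r,r]^p$, whose translates by $r\mathbb{Z}^p$ sum to $1$, and such that
\begin{equation}\label{cutest}
|D^L(\chi F)|\leq\Big(\frac{C}{rt}\Big)^l\,\frac{(et)^j}{N_j}\,l!N_l
\end{equation}
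for all $L$ and all holomorphic $F$ with $|F|\leq1$ on the polydisc $\{\max_i|\xi_i|<2r\}$. The constant $C$ depends only on $N$.
\end{lem}
\begin{proof}
Put $a_i=1/(jt)$ for $0\leq i<j$ and $a_i=1/((i+1)\lambda_i)$ for $i\geq j$. This sequence is nonincreasing, with sum at most $(1+A)/t$. The numbers $W_l=(a_0\cdots a_{l-1})^{-1}$ therefore satisfy $W_lW_{l'}\leq W_{l+l'}$. We have
\begin{equation}\label{Wl}
l!\,t^l\leq W_l\leq\frac{(et)^j}{N_j}\,l!N_l.
\end{equation}
The first inequality holds because $1/a_i\geq(i+1)t$. The second one follows from $j^l\leq e^jl!$ and $N_j/N_l\leq t^{j-l}$ when $l\leq j$, and from $W_l=(jt)^jl!N_l/(j!N_j)$ when $l\geq j$.

Put $\theta=rt/(1+A)$. Convolve the indicator function of $[-r/2,r/2]$ with the uniform probability densities on the intervals $[-\theta a_i/2,\theta a_i/2]$, $i\geq0$. As in \cite[Theorem 1.3.5]{H1}, the result is a smooth function $\varphi$, supported in $[-r,r]$, with $|\varphi^{(l)}|\leq(2/\theta)^lW_l$. Its translates by $r\mathbb{Z}$ sum to $1$. Take $\chi(\xi)=\prod_i\varphi(\xi_i)$. On the support of $\chi$, the Cauchy estimates and \eqref{Wl} give $|D^LF|\leq l!r^{-l}\leq(rt)^{-l}W_l$. The Leibniz formula and \eqref{Wl} now yield \eqref{cutest}.
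\end{proof}

\section{Fibers of the orbit map and geometric properties}\label{geometry}

\subsection{Geometric objects associated with a representation}\label{objects}
Let $d_i\geq1$ be the degree of $\rho_i$, and let $\mathfrak{g}$ be the Lie algebra of $G$. The set
\begin{equation*}
X=\rho(\C^n)\subset\C^p
\end{equation*}
is an irreducible algebraic variety, whose coordinate ring is the algebra of complex invariant polynomials. This ring is Cohen-Macaulay, by the theorem of Hochster and Roberts \cite{HR}. An invariant entire function is constant on the fibers of $\rho$, since its homogeneous components are polynomials in $\rho$.

Let $\cK$ be the set of $z\in\C^n$ such that $(Az)\cdot\bar z=0$ for all $A\in\mathfrak{g}$. It is a closed complex cone which contains $\R^n$. We shall use the Kempf-Ness theorem \cite{KN, S2} in the following form: \emph{the restriction of $\rho$ to $\cK$ is proper, it induces a homeomorphism $\cK/G\to X$, and $\cK$ consists of the points which have minimal norm in their fiber.}

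For $\xi\in X$, put
\begin{equation*}
\psi(\xi)=d(\rho^{-1}(\xi),\R^n).
\end{equation*}
We have $2|\Im z|^2=|z|^2-\Re(z\cdot z)$, and $z\cdot z$ is constant on fibers. Therefore
\begin{equation}\label{psiK}
\psi(\rho(z))=|\Im z|\quad\text{for }z\in\cK.
\end{equation}
Thus $\psi$ is continuous and semialgebraic. By the {\L}ojasiewicz inequality, it is H\"older continuous on bounded subsets of $X$. Our reference for semialgebraic geometry is \cite{BCR}.

For $x\in B$ and $0<\delta\leq1$, let $X(x,\delta)$ be the connected component of $X\cap D(\rho(x),\delta)$ which contains $\rho(x)$. We define
\begin{equation*}
\omega(\delta)=\sup\{\psi(\xi) : x\in B,\ \xi\in X(x,\delta)\}.
\end{equation*}

Finally, we need two integers which are classical in invariant theory, see \cite{D}. We denote by $\beta$ the least integer such that the invariants of degree at most $\beta$ generate all invariants. We denote by $\gamma$ the least integer such that the common zero set of the homogeneous invariants of degrees $1,\ldots,\gamma$ is the null cone $\rho^{-1}(0)\subset\C^n$. By minimality of $\gamma$, there are a vector $v\in\cK$ and a homogeneous invariant $P_\gamma$ of degree $\gamma$ such that
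\begin{equation}\label{null}
P_\gamma(v)\neq0\quad\text{and}\quad\rho(tv)=O(|t|^\gamma)\text{ as }t\to0.
\end{equation}

\subsection{A metric property of the fibers}
We begin with an estimate proved by induction on slice representations, a method which goes back to \cite{S1}.

\begin{lem}\label{holder}
There is a constant $C$ such that $\psi(\xi)\leq C|\xi-\rho(x)|^{1/\beta}$ for all $x\in B$ and $\xi\in X$ with $|\xi-\rho(x)|\leq1$.
\end{lem}
\begin{proof}
Two systems of generators are polynomial functions of each other, so the statement does not depend on the choice of $\rho$. We take a minimal system, so that $d_i\leq\beta$. By induction on the dimension and the number of components, we may assume the lemma for all representations of all proper closed subgroups of $G$. The fixed subspace of $G$ splits off as a factor on which the statement is obvious. We may therefore assume that $G$ fixes no nonzero vector.

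Let $x_0\in\R^n$ be a unit vector, $H$ its stabilizer, and $S=(\mathfrak{g}x_0)^\perp$. Objects attached to the action of $H$ on $S$ receive the index $H$. There is a polynomial map $\iota:X_H\to X$ such that $\iota(\rho_H(u))=\rho(x_0+u)$, and clearly $\psi\circ\iota\leq\psi_H$. Under the complexified group, the real point $x_0$ has a closed orbit, and its stabilizer is the complexification of $H$. Luna's slice theorem \cite{L1} then says that $\iota$ is \'etale at $0$. Hence $\iota$ is an isomorphism of analytic germs, and it is bi-Lipschitz near $0$.

Let $\mathfrak{m}$ be the ideal of $H$-invariants vanishing at $0$. Since $\iota$ is \'etale, the polynomials $\rho_i(x_0+u)-\rho_i(x_0)$ span the graded space $\mathfrak{m}/\mathfrak{m}^2$. Their degrees are at most $\beta$, so $\beta_H\leq\beta$. Every real point near $x_0$ lies in the orbit of a point $x_0+u$ with $u\in S$ small. The induction hypothesis thus gives the desired estimate for $x$ near $x_0$ and $\xi$ near $\rho(x_0)$. By compactness, there is $c_0>0$ such that it holds whenever $|x|=1$ and $|\xi-\rho(x)|<c_0$.

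For $t>0$, write $t*\xi=(t^{d_i}\xi_i)_i$, so that $\psi(t*\xi)=t\psi(\xi)$. Let $x$ and $\xi$ be as in the statement, and put $t=|x|$ and $\tau=|\xi-\rho(x)|^{1/\beta}$. We may assume $\tau>0$. If $\tau^\beta<c_0t^\beta$, then $|t^{-1}*\xi-\rho(x/t)|\leq(\tau/t)^\beta<c_0$, and we get $\psi(\xi)\leq Ct\,(\tau/t)$. Otherwise $t\leq C\tau$, hence $|\xi_i|\leq Ct^{d_i}+\tau^\beta\leq C\tau^{d_i}$. Then $\tau^{-1}*\xi$ is bounded, and again $\psi(\xi)\leq C\tau$.
\end{proof}

\begin{prop}\label{sigma}
There is a unique rational number $\sigma$ such that
\begin{equation}\label{loj}
c\,\delta^{1/\sigma}\leq\omega(\delta)\leq C\delta^{1/\sigma}\quad\text{for }0<\delta\leq1.
\end{equation}
It satisfies $\gamma\leq\sigma\leq\beta$ and does not depend on the choice of $\rho$. It does not increase when $G$ is replaced by a closed subgroup of finite index.
\end{prop}
\begin{proof}
By Hardt's triviality theorem, the set of triples $(x,\delta,\xi)$ with $\xi\in X(x,\delta)$ is semialgebraic. Hence the nondecreasing function $\omega$ is semialgebraic. Lemma \ref{holder} gives $\omega(\delta)\leq C\delta^{1/\beta}$. By \eqref{null}, the set $X(0,\delta)$ contains $\rho(tv)$ for all complex $t$ with $|t|\leq c\delta^{1/\gamma}$. Since $|\Im(tv)|^2+|\Im(itv)|^2=|tv|^2$, formula \eqref{psiK} gives $\omega(\delta)\geq c\delta^{1/\gamma}$. The Puiseux expansion of $\omega$ at $0$ now provides $\sigma$, with $\gamma\leq\sigma\leq\beta$.

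Let $G'$ be a closed subgroup of finite index, with a system of generators $\rho'$. Then $\rho=\Theta\circ\rho'$ for a polynomial map $\Theta$. For small $\delta$, this map sends $X'(x,\delta)$ into $X(x,C\delta)$. The two groups have the same set $\cK$, so $\psi'=\psi\circ\Theta$ by \eqref{psiK}. Thus $\omega'(\delta)\leq\omega(C\delta)$, and $\sigma'\leq\sigma$. The case $G'=G$ shows that $\sigma$ is independent of $\rho$.
\end{proof}

\subsection{Computations of the exponent}\label{examples}

\begin{exam}\label{coreg}
Suppose that the $\rho_i$ are algebraically independent. Then $X=\C^p$ contains a point whose only nonzero coordinate corresponds to a generator of degree $\beta$. Hence $\gamma=\sigma=\beta$. For an irreducible finite reflection group, or for the adjoint representation of a connected simple compact group, $\sigma$ is the Coxeter number.
\end{exam}

\begin{exam}\label{circle}
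Let the circle act on $\C^2=\R^4$ by $(z,w)\mapsto(e^{ia\theta}z,e^{ib\theta}w)$, where $a,b$ are coprime positive integers. This representation is not polar. The invariants are generated by $z\bar z$, $w\bar w$ and the real and imaginary parts of $z^b\bar w^a$. In the complexification, $z,\bar z,w,\bar w$ are independent coordinates. At the point $z=\bar w=1$, $\bar z=w=0$, the first two generators vanish and $z^b\bar w^a$ does not. Hence $\gamma=\sigma=\beta=a+b$.
\end{exam}

In the next three examples, $\sigma$ can be much smaller than $\beta$.

\begin{exam}\label{SO}
Let $O(k)$, $k\geq2$, act on $r$ copies of $\R^k$. The invariants are generated by the scalar products, so $\sigma=2$. The subgroup $SO(k)$ has finite index and no linear invariants, so it has $\gamma=\sigma=2$ as well. For $r\geq k$, determinants are needed as generators, and $\beta=k$.
\end{exam}

\begin{exam}\label{perm}
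The symmetric group acting on $\R^n$ has $\sigma=n$, by Example \ref{coreg}. Every group of permutations of the coordinates therefore has $\sigma\leq n$. Let $v=(1,\zeta,\ldots,\zeta^{n-1})$ with $\zeta=e^{2i\pi/n}$. If the group contains the cyclic shift, all homogeneous invariants of degrees $1,\ldots,n-1$ vanish at $v$, so $\gamma=\sigma=n$. The same holds for the alternating group with $n\geq3$, whose invariants of these degrees are symmetric. In that case $\beta=n(n-1)/2$.
\end{exam}

\begin{exam}\label{abel}
Let $G$ be a finite abelian group acting nontrivially, and let $k$ be the largest order of a character occurring in $\C^n$. At an eigenvector for such a character, the homogeneous invariants of degrees $1,\ldots,k-1$ vanish. On the other hand, the image of $G$ lies in a product of cyclic groups of orders at most $k$, acting on mutually orthogonal lines and planes. This product has $\beta=k$. Hence $G$ has $\gamma=\sigma=k$.
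\end{exam}

\begin{prob}
We have $\sigma=\gamma$ in all these examples. We do not know whether this holds for every representation, nor whether $\sigma$ is always an integer.
\end{prob}

\section{On holomorphic extensions}\label{holo}

\subsection{Extension from a variety}
The following lemma is a version, at small scales, of the semilocal extension theorem of Ehrenpreis \cite{E}. In the Cohen-Macaulay case it has a short proof.

\begin{lem}\label{extension}
Let $X\subset\C^p$ be an irreducible Cohen-Macaulay algebraic variety, and let $E$ be a compact subset of $X$. There is a constant $C\geq1$ with the following property. Let $b\in E$ and $0<\delta\leq1$, let $\Omega$ be a nonempty union of connected components of $X\cap D(b,\delta)$, and let $P$ be a polynomial. Then there is a holomorphic function $F$ on $D(b,\delta/C)$ such that
\begin{equation*}
F=P\text{ on }\Omega\cap D(b,\delta/C)\quad\text{and}\quad|F|\leq C\delta^{-C}\sup_\Omega|P|.
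\end{equation*}
\end{lem}
\begin{proof}
Put $d=\dim X$. The case $d=p$ is trivial, so let $d<p$. Suppose that for each integer $k\geq1$, the property fails with $C=k$ at some pair $(b_k,\delta_k)$. We shall show that it holds along a subsequence with a fixed constant, which is a contradiction.

We first choose a projection. For each set of $d+1$ coordinates, fix a nonzero polynomial $Q$ in these coordinates which vanishes on $X$. After normalization and passage to a subsequence, the polynomials $\zeta\mapsto Q(b_k+\delta_k\zeta)$ converge to nonzero limits. Let $Y$ be the common zero set of these limits. It has dimension at most $d$, and it contains every cluster point of a sequence $\zeta_k\in(X-b_k)/\delta_k$. In generic unitary coordinates $(u,w)\in\C^d\times\C^{p-d}$, the projection $\pi:X\to\C^d$ is a finite morphism, and $Y\cap\{u=0\}$ is finite. Choose $0<r<1/2$ such that $Y$ does not meet $\{u=0,\ |w|=r\}$. There is $0<r'<r$ such that, for large $k$,
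\begin{equation}\label{gap}
(X-b_k)/\delta_k\ \text{ does not meet }\ \{|u|\leq r',\ |w|=r\}.
\end{equation}

Since $X$ is Cohen-Macaulay, its coordinate ring is a projective $\C[u]$-module. It is therefore free, by the Quillen-Suslin theorem. Let $e_1,\ldots,e_q$ be polynomials which represent a basis. The discriminant $\Delta(u)=\det(\operatorname{Tr}(e_ie_j))$ is a nonzero polynomial. When $\Delta(u)\neq0$, the fiber $\pi^{-1}(u)$ consists of $q$ points $\xi^1,\ldots,\xi^q$, and
\begin{equation}\label{disc}
\Delta(u)=\det(e_i(\xi^j))^2.
\end{equation}

Now fix a large $k$, and write $b_k=(b',b'')$, $\delta=\delta_k$ and $U=D(b',r'\delta)$. Let $\Omega_0$ be the set of points of $\Omega$ with $u\in U$ and $|w-b''|<r\delta$. By \eqref{gap}, it is open and closed in $\pi^{-1}(U)$. Let $g$ be equal to $P$ on $\Omega_0$ and to $0$ on the rest of $\pi^{-1}(U)$. We claim that
\begin{equation}\label{basis}
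g=\sum_{i=1}^qg_i(u)e_i\quad\text{with }g_i\text{ holomorphic on }U.
\end{equation}
By \eqref{disc}, such coefficients are unique, so it is enough to find them near a given $u_0\in U$. Take a linear form $\varphi$ which is injective on $\pi^{-1}(u_0)$, and a polynomial $\Pi(t,u)$, monic in $t$, such that $\Pi(\varphi,u)=0$ on $X$. Let $\Gamma$ consist of small circles around the points of $\varphi(\Omega_0\cap\pi^{-1}(u_0))$. Over a neighborhood of $u_0$, we have
\begin{equation*}
g=\frac{P}{2i\pi}\int_\Gamma\frac{dt}{t-\varphi}=\frac{P}{2i\pi}\int_\Gamma\frac{\Pi(t,u)-\Pi(\varphi,u)}{t-\varphi}\,\frac{dt}{\Pi(t,u)}.
\end{equation*}
This is a finite combination of the polynomials $P\varphi^j$, with coefficients holomorphic in $u$. The claim follows.

The sets $\pi^{-1}(U)$ are bounded uniformly in $k$. Cramer's rule and \eqref{disc} thus give $|\Delta g_i|\leq C\sup_\Omega|P|$ on $U$. Let $\kappa$ be the degree of $\Delta$, and let $v$ be a unit vector at which the top-degree part of $\Delta$ has a nonzero value $a$. The polynomial $t\mapsto\Delta(u+tv)$ has leading coefficient $a$. Jensen's formula therefore gives, for $|u-b'|<r'\delta/2$,
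\begin{equation*}
|a|\,(r'\delta/2)^\kappa|g_i(u)|\leq\max_{|t|=r'\delta/2}|(\Delta g_i)(u+tv)|.
\end{equation*}
The right-hand side of \eqref{basis} now defines the required function on $D(b_k,r'\delta/2)$, with constants independent of $k$.
\end{proof}

\subsection{A local factorization property}
Let $\R^q$ be a second orthogonal $G$-module. The equivariant polynomial maps $\R^n\to\R^q$ form a finitely generated module over the invariants. We fix homogeneous generators $R_1,\ldots,R_h$. Invariant functions correspond to the trivial module $\R$, with $h=1$ and $R_1=1$.

\begin{prop}\label{local}
There are constants $C\geq1$ and $\nu\geq0$ with the following property. Let $f$ be an equivariant polynomial map, let $b\in\rho(B)$ and let $0<\eps\leq1$. There are holomorphic functions $F_1,\ldots,F_h$ on $D(b,\eps^\sigma/C)$ such that
\begin{equation*}
|F_i|\leq C\eps^{-\nu}\|f\|_\eps,
\end{equation*}
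and $f(x)=\sum_iF_i(\rho(x))R_i(x)$ for all $x\in B$ with $\rho(x)\in D(b,\eps^\sigma/C)$.
\end{prop}
\begin{proof}
Put $\delta=c\eps^\sigma$. By \eqref{loj}, we have $\omega(2\delta)\leq\eps/2$ if $c$ is small. Recall that $|\Re z|^2=\Re(z\cdot z)+|\Im z|^2$, and that $z\cdot z$ is a polynomial in $\rho(z)$. Decreasing $c$, we may thus assume that
\begin{equation}\label{tube}
\rho(z)\in D(b,\delta)\text{ and }|\Im z|\leq\eps\quad\text{imply}\quad z\in T_\eps.
\end{equation}

Suppose first that $f$ is an invariant polynomial, say $f=P\circ\rho$. Let $\Omega$ be the union of the components of $X\cap D(b,\delta)$ which meet $\rho(B)$. Each of them lies in a set $X(x,2\delta)$ with $x\in B$, so $\psi\leq\eps/2$ on $\Omega$. By \eqref{psiK} and \eqref{tube}, we get $\Omega\subset\rho(T_\eps)$, hence $\sup_\Omega|P|\leq\|f\|_\eps$. Lemma \ref{extension} gives the result.

In the general case, let $G$ act on the space of pairs $(x,w)\in\R^n\times\R^q$. Its invariants have a system of generators $\rho'$ made of $\rho(x)$, the products $R_i(x)\cdot w$, and bihomogeneous polynomials of degree at least $2$ in $w$. Write the points of the corresponding variety $X'$ as $(\xi,\eta)$, with $\xi\in X$, and write $f(x)\cdot w=P(\rho'(x,w))$. Let $\Omega'$ be the union of the components of $X'\cap D((b,0),\delta)$ which meet $\rho(B)\times\{0\}$.

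Let $(\xi,\eta)=\rho'(z,w)$ belong to $\Omega'$. Then $\xi\in\Omega$, so $\psi'(\xi,0)\leq\psi(\xi)\leq\eps/2$. For $0<\tau\leq1$, the point $\rho'(z,\tau w)$ is at distance at most $\tau$ from $(\xi,0)$. Since $\psi'$ is H\"older continuous, we can choose $\tau=c\eps^C$ such that $\psi'(\rho'(z,\tau w))\leq\eps$. A point $(z',w')$ of minimal norm in this fiber satisfies $z'\in T_\eps$ by \eqref{tube}, and $|w'|\leq C$ by properness. Hence
\begin{equation*}
\tau|P(\xi,\eta)|=|f(z)\cdot\tau w|=|f(z')\cdot w'|\leq C\|f\|_\eps.
\end{equation*}
Lemma \ref{extension} provides a holomorphic function $F$ on $D((b,0),\delta/C)$, bounded by $C\eps^{-C}\|f\|_\eps$. It satisfies $F(\rho'(x,w))=f(x)\cdot w$ when $x\in B$, $\rho(x)\in D(b,\delta/C)$ and $w$ is small. Differentiate this identity at $w=0$. We obtain $f(x)=\sum_iF_i(\rho(x))R_i(x)$ with $F_i(\xi)=(\partial F/\partial\eta_i)(\xi,0)$. The Cauchy estimates bound the $F_i$ on the ball of half the radius.
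\end{proof}

On a smaller ball, the Cauchy formula gives $|D^LF_i|\leq C^{l+1}l!\,\eps^{-(\sigma l+\nu)}\|f\|_\eps$. This is the counterpart of \cite[Proposition 2.2.4]{Th} for orbit maps.

\section{Factorization with estimates}\label{fact}

\subsection{A factorization formula}
The construction does not require $M$ to be strongly regular.

\begin{thm}\label{suff}
Let $M$ and $N$ be weight sequences. Assume that $N$ satisfies \eqref{snq} and \eqref{der}, and that $M_{\lfloor\sigma j\rfloor}\leq C^{j+1}N_j$ for all $j$. Then every equivariant map $f$ of class $\cC_M$ on $\R^n$ can be written
\begin{equation}\label{equiv}
f=\sum_{i=1}^h(F_i\circ\rho)R_i,
\end{equation}
with $F_1,\ldots,F_h$ of class $\cC_N$ on $\R^p$.
\end{thm}
\begin{proof}
We first obtain \eqref{equiv} on $B$. Let $f=\sum f_m$ be the expansion given by Lemma \ref{expand}, and put $\lambda_j=N_{j+1}/N_j$. Let $\Lambda\geq1$ be a large number, to be chosen. The constants $C$ and $c$ below do not depend on $\Lambda$. The finitely many terms with $m^\sigma<\Lambda\lambda_0$ are polynomial, so they have the form \eqref{equiv} and can be discarded.

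For each remaining $m$, let $j\geq1$ be the largest integer such that $\Lambda j^\sigma\lambda_{j-1}\leq m^\sigma$. Put
\begin{equation*}
\eps=j/m\leq1,\qquad t=\min(\lambda_j,\eps^{-\sigma}/\Lambda).
\end{equation*}
By maximality, $m^\sigma<\Lambda(j+1)^\sigma\lambda_j$. Using also \eqref{der} for $N$, we get
\begin{equation}\label{choice}
\lambda_{j-1}\leq t\leq\lambda_j,\qquad2^{-\sigma}\leq\Lambda t\eps^\sigma\leq1,\qquad m\leq\Lambda C^j.
\end{equation}
Apply \eqref{expest} with $k=\lfloor\sigma j\rfloor$. Since $k!\,m^{-k}\leq(\sigma\eps)^k$ and $1/\eps\leq m$, this gives
\begin{equation}\label{small}
\|f_m\|_\eps\leq C^jm^{n+1}\eps^{\sigma j}N_j\leq C^jm^{n+1}(\Lambda t)^{-j}N_j.
\end{equation}

Let $\chi$ be given by Lemma \ref{cutoff} for $j$, $t$ and $r=c\eps^\sigma$. Consider the points $a\in r\mathbb{Z}^p$ such that $a+[-r,r]^p$ contains a point $b$ of $\rho(B)$. For each of them, Proposition \ref{local} applied to $f_m$ at $b$ provides functions $F_{a,i}$. If $c$ is small, these are holomorphic on the polydisc with center $a$ and radius $2r$. Put
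\begin{equation*}
F_{m,i}(\xi)=\sum_a\chi(\xi-a)F_{a,i}(\xi).
\end{equation*}
Then $f_m=\sum_i(F_{m,i}\circ\rho)R_i$ on $B$. At most $3^p$ terms contribute at any point, and $rt\geq c/\Lambda$ by \eqref{choice}. Combining \eqref{cutest}, Proposition \ref{local} and \eqref{small}, we find
\begin{equation*}
|D^LF_{m,i}|\leq(C\Lambda)^l\,l!N_l\,m^{n+1+\nu}(C/\Lambda)^j.
\end{equation*}
By the last inequality of \eqref{choice}, we have
\begin{equation*}
m^{n+1+\nu}(C/\Lambda)^j\leq\Lambda^{n+3+\nu}\,m^{-2}\,(C'/\Lambda)^j,
\end{equation*}
with $C'$ independent of $\Lambda$. Choose $\Lambda\geq C'$. Then $\sum_mF_{m,i}$ converges to a function of class $\cC_N$ on $\R^p$, and \eqref{equiv} holds on $B$.

By homogeneity, for each integer $k\geq0$ there are functions $F_i^k$ of class $\cC_N$ such that \eqref{equiv} holds on $(k+1)B$. Write $x\cdot x=Q(\rho(x))$ with a real polynomial $Q$. Lemma \ref{cutoff} provides a function $\varphi$ of class $\cC_N$ on $\R$, supported in $[-1,1]$, whose integer translates sum to $1$. The locally finite sums $F_i=\sum_{k\geq0}\varphi(Q-k)F_i^k$ satisfy \eqref{equiv} on $\R^n$.
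\end{proof}

\subsection{Test functions and propagation of smallness}
The converse rests on two lemmas. The first one produces invariant functions which are large on a given fiber. Its proof uses the singular weights of H\"ormander and Bombieri.

\begin{lem}\label{peak}
Let $E$ be a compact subset of $X$. There is a constant $C_0$ with the following property. If $\xi\in E$, $\eps=\psi(\xi)\in\,]0,1]$ and $m\geq1$ is real, there is an invariant entire function $f$, equal to $1$ on $\rho^{-1}(\xi)$, such that
\begin{equation*}
|f(z)|\leq C_0(m/\eps)^{C_0}(1+|z|)^{C_0}e^{m(|\Im z|-\eps/2)}\quad\text{for }z\in\C^n.
\end{equation*}
\end{lem}
\begin{proof}
By H\"older continuity, we have $\psi\geq\eps/2$ on $X\cap D(\xi,\eta)$ for some $\eta=c\eps^C\leq1$. Fix a smooth function $\theta$ with compact support in $D(0,1)\subset\C^p$, equal to $1$ on $D(0,1/2)$. Put $\chi(z)=\theta((\rho(z)-\xi)/\eta)$. Then $|\Im z|\geq\eps/2$ on the support of $\chi$. With $d=\max_id_i$, consider the plurisubharmonic function
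\begin{equation*}
\phi(z)=2m|\Im z|+2n\log|\rho(z)-\xi|+(d+n+1)\log(1+|z|^2).
\end{equation*}
We have $|\bar\partial\chi|\leq C\eta^{-1}(1+|z|)^d$, and $|\rho-\xi|\geq\eta/2$ on the support of $\bar\partial\chi$. By H\"ormander's theorem \cite[Theorem 4.4.2]{H2}, the equation $\bar\partial u=\bar\partial\chi$ has a solution such that
\begin{equation*}
\int_{\C^n}|u|^2e^{-\phi}(1+|z|^2)^{-2}\leq\int_{\C^n}|\bar\partial\chi|^2e^{-\phi}\leq C\eta^{-2n-2}e^{-m\eps}.
\end{equation*}
The function $g=\chi-u$ is entire, so $u$ is continuous. Near a point $z_0$ of $\rho^{-1}(\xi)$, we have $e^{-\phi}\geq c|z-z_0|^{-2n}$, which is not integrable. Hence $u(z_0)=0$ and $g(z_0)=1$. Since $|\rho-\xi|\leq C(1+|z|)^d$, we also get
\begin{equation*}
\int_{\C^n}|g|^2e^{-2m|\Im z|}(1+|z|)^{-C}\leq C\eta^{-2n-2}e^{-m\eps}.
\end{equation*}
The mean value inequality on balls of radius $1/m$ gives the stated bound for $g$. We take for $f$ the average of $g$ over $G$.
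\end{proof}

The second lemma is a Schwarz lemma on the sets $X(x,\delta)$. These sets may have thin necks, which is the reason for the logarithmic loss. The idea of crossing such necks along annuli, after monomialization, is also the basis of the complex cells of Binyamini and Novikov \cite{BN}.

\begin{lem}\label{propag}
Let $\delta\mapsto x_\delta$ be a semialgebraic map from $]0,1]$ to $B$. There is a constant $C_1\geq1$ such that the following holds for all small $\delta$. Let $g$ be an invariant entire function which vanishes to order at least $k$ at $x_\delta$, with $|g|\leq1$ on $\rho^{-1}(X(x_\delta,C_1\delta))$. Then
\begin{equation*}
|g|\leq\exp(-k\,|\log\delta|^{-C_1})\quad\text{on }\rho^{-1}(X(x_\delta,\delta)).
\end{equation*}
\end{lem}
\begin{proof}
Put $b_\delta=\rho(x_\delta)$, and fix $\xi\in X(x_\delta,\delta)$. Choose $R$ so large that $|z|\leq R$ for all $z\in\cK$ with $d(\rho(z),\rho(B))\leq1$. Put
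\begin{equation*}
Z_\delta=\{z\in\C^n : |z|\leq R,\ |\rho(z)-b_\delta|\leq\delta\}.
\end{equation*}
Let $\cK_0$ be the component of $x_\delta$ in the semialgebraic set $\cK\cap\rho^{-1}(X(x_\delta,\delta))$. Then $G\cK_0$ is open and closed in that set. By the Kempf-Ness theorem, $\rho(\cK_0)$ is open and closed in $X(x_\delta,\delta)$, hence equal to it. Thus some point $z^*$ of $\rho^{-1}(\xi)$ lies in the same component of $Z_\delta$ as $x_\delta$. It suffices to estimate $g(z^*)$.

\emph{First step.} We claim that there are points $z_0=x_\delta,z_1,\ldots,z_q=z^*$, with $q\leq C$, and holomorphic maps $h_1,\ldots,h_q$ from the unit disc to $\C^n$, such that
\begin{equation}\label{chain1}
|h_i|\leq C,\qquad|\rho\circ h_i-b_\delta|\leq C\delta,
\end{equation}
\begin{equation}\label{chain2}
h_i(0)=z_{i-1},\qquad h_i(s_i)=z_i\ \text{ for some }|s_i|\leq1-c\,|\log\delta|^{-2}.
\end{equation}

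Choose $\delta_0$ such that $x_\delta$ is continuous on $]0,\delta_0]$. Let $S$ be the closure of
\begin{equation*}
\{(\delta,z,\zeta) : 0<\delta\leq\delta_0,\ z\in Z_\delta,\ \zeta=(\rho(z)-b_\delta)/\delta\}.
\end{equation*}
It is compact and semialgebraic. By the uniformization theorem \cite[Theorem 0.1]{BM}, it is the image of a compact real-analytic manifold $Y$ under an analytic map $y\mapsto(\delta(y),z(y),\zeta(y))$. We discard the components of $Y$ on which $\delta(y)$ vanishes identically. After composing with a further proper surjective analytic map, we may assume that $\delta(y)$ is locally a monomial times a unit \cite[Section 4]{BM}. At a zero of $\delta(y)$, the unit can be absorbed in one coordinate. The zero set is therefore covered by the interiors of finitely many coordinate cubes $\{\max_i|y_i|\leq1\}$ with the following properties. In each of them, $\delta(y)=c\,y^\alpha$ with $\alpha\neq0$, and the maps $z(y)$ and $\zeta(y)$ extend to bounded holomorphic maps on the polydisc of radius $4$.

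For small $\delta$, the level set $\{\delta(y)=\delta\}$ is contained in these cubes. Cut its trace on each cube into compact \emph{pieces} by prescribing the signs of the $y_i$ with $\alpha_i>0$. The number of pieces is bounded, and their images cover $Z_\delta$. By connectedness, $x_\delta$ and $z^*$ are linked by a chain of distinct images, each of which meets the next. It is thus enough to join $z(y)$ to $z(y')$ when $y$ and $y'$ lie in the same piece. We use two discs for this.

We first move the coordinates with $\alpha_i=0$, by $y_i(s)=y_i+s(y_i'-y_i)$ for $|s|<3/2$. We then move those with $\alpha_i>0$, by $y_i(s)=y_i(y_i'/y_i)^s$. For the latter coordinates we have $c\delta\leq|y_i|,|y_i'|\leq1$, hence $|\log(y_i'/y_i)|\leq2|\log\delta|$. It follows that $|y_i(s)|\leq e$ on the strip
\begin{equation*}
-\eta<\Re s<1+\eta,\qquad\eta=(2|\log\delta|)^{-1}.
\end{equation*}
In both cases $y(s)$ stays in the polydisc of radius $4$, and it stays in the piece for $0\leq s\leq1$. The identity $\rho(z(y(s)))=b_\delta+\delta\zeta(y(s))$ therefore holds for $0\leq s\leq1$, hence for complex $s$. This gives \eqref{chain1}. The map $s\mapsto\tan\big(\frac{\pi}{4}\frac{2s-1}{1+2\eta}\big)$ sends the strip onto the unit disc, and sends $0,1$ to points $-\tau,\tau$ with $1-\tau\geq c\eta$. An automorphism of the disc sends these to $0$ and $2\tau/(1+\tau^2)\leq1-c\eta^2$. This gives \eqref{chain2}, and proves the claim.

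\emph{Second step.} The $\delta$-neighborhood of the union of the images of the $h_i$ is connected and contains $x_\delta$. By \eqref{chain1}, it is mapped by $\rho$ into $X(x_\delta,C_1\delta)$ if $C_1$ is large. Hence $|g|\leq1$ on this neighborhood. The ordinary Schwarz lemma gives $|g|\leq2^{-k}$ on $D(z_0,\delta/2)$.

Assume that $|g|\leq e^{-\kappa}$ on $D(z_{i-1},2^{-i}\delta)$, and let $|v|<2^{-i-1}\delta$. The function $s\mapsto g(h_i(s)+v)$ is bounded by $1$ on the unit disc. Since $h_i$ and $q$ are bounded, it is bounded by $e^{-\kappa}$ for $|s|\leq c\delta$. By \eqref{chain2} and the three circles theorem, we obtain $|g|\leq\exp(-c\kappa|\log\delta|^{-3})$ on $D(z_i,2^{-i-1}\delta)$. After $q$ steps we reach $z^*$, and the lemma follows if $C_1$ is large enough.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $G$ be a compact Lie group acting orthogonally on $\R^n$, let $M$ be a strongly regular sequence, and let $s>0$. The following conditions are equivalent:
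\begin{enumerate}[\rm(i)]
\item every invariant function of class $\cC_M$ on $\R^n$ can be written $F\circ\rho$, with $F$ of class $\cC_{M^s}$ on $\R^p$;
\item $s\geq\sigma$.
\end{enumerate}
When they hold, every equivariant map of class $\cC_M$ has a decomposition \eqref{equiv} with coefficients of class $\cC_{M^s}$.
\end{thm}
\begin{proof}
Under (ii), Theorem \ref{suff} applies with $N=M^s$, by \eqref{power}. This proves (i) and the last assertion. We now assume (i) with $s<\sigma$, and derive a contradiction.

We first make (i) quantitative. Let $C_0$ be given by Lemma \ref{peak} for the set of points of $X$ at distance at most $1$ from $\rho(B)$. Let $\mathcal{E}$ be the Banach space of invariant smooth functions such that
\begin{equation*}
\|f\|=\sup_{J,\,x}\frac{|D^Jf(x)|}{(1+|x|)^{C_0}j!M_j}<\infty.
\end{equation*}
Fix an open ball $U\subset\R^p$ which contains $\rho(2B)$. Let $\mathcal{E}_i$ be the set of $f\in\mathcal{E}$ which agree on $2B$ with some $F\circ\rho$, where $|D^LF|\leq i^{l+1}l!(M_l)^s$ on $U$ for all $L$. These sets are convex and symmetric. They are closed by Ascoli's theorem, and they cover $\mathcal{E}$ by (i). By Baire's theorem, one of them is a neighborhood of $0$. Hence there is $A_0$ such that each $f\in\mathcal{E}$ agrees on $2B$ with some $F\circ\rho$, where
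\begin{equation}\label{baire}
|D^LF|\leq A_0^{l+1}l!(M_l)^s\|f\|\quad\text{on }U.
\end{equation}

By semialgebraic choice, there are semialgebraic maps $\delta\mapsto x_\delta\in B$ and $\delta\mapsto\xi_\delta\in X(x_\delta,\delta)$ such that $\psi(\xi_\delta)\geq\omega(\delta)/2$. Let $C_1$ be given by Lemma \ref{propag}. For small $\delta$, put
\begin{equation*}
\eps=\psi(\xi_\delta),\qquad\tau=8n/\eps,\qquad\kappa=k_M(\tau)\,|\log\delta|^2.
\end{equation*}
By \eqref{loj}, $\eps$ is comparable to $\delta^{1/\sigma}$. In particular $k_M(\tau)\geq1$. Let $f$ be given by Lemma \ref{peak} for $\xi_\delta$ and $m=\kappa/\eps$. Since $\kappa\geq|\log\delta|^2$, we have $C_0(m/\eps)^{C_0}\leq e^{\kappa/4}$ for small $\delta$. Therefore
\begin{equation}\label{fbound}
|f(z)|\leq(1+|z|)^{C_0}\exp\big(\kappa|\Im z|/\eps-\kappa/4\big).
\end{equation}
Apply the Cauchy estimates on polydiscs of radius $1/\tau$ with real centers, on which $|\Im z|\leq\eps/8$. We get
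\begin{equation*}
\|f\|\leq Ce^{-\kappa/8}\sup_j\frac{\tau^j}{M_j}\leq Ce^{-\kappa/8}\tau^{k_M(\tau)}.
\end{equation*}
The right-hand side tends to $0$ with $\delta$, because $\log\tau=O(|\log\delta|)$.

Let $F$ be associated with $f$ as in \eqref{baire}. Put
\begin{equation*}
\tau'=(2pA_0C_1\delta)^{-1/s},\qquad k=k_M(\tau'),
\end{equation*}
and let $Q$ be the Taylor polynomial of $F$ of degree $k$ at $\rho(x_\delta)$. For $l\leq k$, we have $M_l\leq(\tau')^l$. On $D(\rho(x_\delta),C_1\delta)$ we thus obtain, for small $\delta$,
\begin{equation*}
|Q|\leq A_0\|f\|\sum_{l\leq k}(pA_0C_1\delta)^l(M_l)^s\leq2A_0\|f\|\leq\tfrac12.
\end{equation*}
The invariant entire function $g=f-Q\circ\rho$ vanishes to order at least $k$ at $x_\delta$, and $|g|\geq1/2$ on $\rho^{-1}(\xi_\delta)$. Each fiber over $X(x_\delta,C_1\delta)$ contains a point $z$ with $|z|\leq C$ and $|\Im z|\leq\omega(C_1\delta)\leq C\eps$. By \eqref{fbound}, we have $|g|\leq e^{C\kappa}$ on these fibers. Lemma \ref{propag} now gives $1/2\leq\exp(C\kappa-k|\log\delta|^{-C_1})$, that is,
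\begin{equation}\label{contra}
k_M(\tau')\leq C|\log\delta|^{C_1+2}\,k_M(\tau).
\end{equation}
On the other hand, $\tau'/\tau\geq c\,\delta^{-(1/s-1/\sigma)}$. Iterating \eqref{count}, we get $k_M(\tau')\geq c\,\delta^{-a}k_M(\tau)$ for some $a>0$. This contradicts \eqref{contra} as $\delta\to0$.
\end{proof}

\begin{rem}
The construction also applies to finitely differentiable functions, for which a factorization theorem is due to Rumberger \cite{Ru}. If $f$ is invariant and of class $\cC^r$, the proof of Lemma \ref{expand} gives $\|f_m\|_{1/m}\leq Cm^{n-r}$. Use Proposition \ref{local} with $\eps=1/m$, and an ordinary partition of unity at scale $m^{-\sigma}$. The resulting functions $F_m$ have $\cC^k$ norms $O(m^{\sigma k+\nu+n-r})$. Thus $F$ can be chosen of class $\cC^k$ as soon as $r>\sigma k+\nu+n+1$. We make no claim of optimality here.
\end{rem}

\subsection{Discussion of the examples}
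Theorem \ref{main} determines the best class among the powers of $M$. When $\sigma=\gamma$, a Taylor series argument of a familiar kind shows that $\cC_{M^\sigma}$ is the best among all Denjoy-Carleman classes. We do not know whether this stronger statement would persist for a representation with $\sigma>\gamma$.

\begin{prop}\label{formal}
Let $M$ be strongly regular and let $N$ be a weight sequence. If every invariant function of class $\cC_M$ has a factorization with $F$ of class $\cC_N$, then $(M_j)^\gamma\leq C^{j+1}N_j$ for all $j$.
\end{prop}
\begin{proof}
Let $v$ and $P_\gamma$ be as in \eqref{null}. The coefficients of degree $k$ of the formal series $\sum_jM_{\gamma j}(P_\gamma)^j$ are bounded by $C^{k+1}M_k$. For a strongly regular sequence, every such series is the Taylor series at $0$ of a function $f$ of class $\cC_M$ \cite{Bru, CC1}. By averaging, we may assume that $f$ is invariant. Write $f=F\circ\rho$, substitute $x=tv$ in the Taylor series, and compare the coefficients of $t^{\gamma j}$. By \eqref{null}, only the terms of $F$ of degree at most $j$ contribute. We get $M_{\gamma j}|P_\gamma(v)|^j\leq C^{j+1}N_j$, and $(M_j)^\gamma\leq M_{\gamma j}$ gives the result.
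\end{proof}

\begin{exam}
In Example \ref{circle}, every invariant function of class $\mathcal{G}^{1+\alpha}$ is a function of class $\mathcal{G}^{1+(a+b)\alpha}$ of the four generators. In Example \ref{SO}, every $SO(k)$-invariant function of class $\mathcal{G}^{1+\alpha}$ is a function of class $\mathcal{G}^{1+2\alpha}$ of the scalar products and determinants. By Proposition \ref{formal}, neither class can be replaced by a smaller Denjoy-Carleman class.
\end{exam}

\begin{exam}
Let $G$ be finite. Noether's bound $\beta\leq|G|$ and Theorem \ref{suff} give back the exponent $|G|$ of \cite{Ra}. By a theorem of Schmid \cite{Sch}, we have $\beta<|G|$ unless $G$ is cyclic. The order is therefore never the best exponent for a non-cyclic group. Examples \ref{perm} and \ref{abel} show how large the difference can be. For instance, every nontrivial representation of $(\mathbb{Z}/2\mathbb{Z})^r$ has $\sigma=2$, whatever the value of $r$.
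\end{exam}

\end{document}
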